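\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\dbZ{{\mathbb Z}}
\def\alp{{\alpha}}
\def\del{{\delta}}
\def\tet{{\theta}}
\def\sig{{\sigma}}
\def\Ups{{\Upsilon}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Sums of two like powers]{Sums of two like powers in short intervals:\\ a proof without arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof of the theorem of Br\"udern and Wooley on sums of two positive $k$-th powers in almost all short intervals. The argument uses Parseval's identity and one elementary exponential sum estimate, and requires neither major nor minor arcs. It recovers the exponent $7/18$ for cubes, and yields smaller exponents than the original for every $k\ge 4$.
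\end{abstract}
\maketitle

\section{Introduction} Let $k\ge 3$, and arrange the sums of two $k$-th powers of natural numbers in increasing order as $s_{k,1}<s_{k,2}<\ldots$. It has been known since the work of Erd\H os and Mahler \cite{EM1938} that the number of terms up to $N$ has order of magnitude $N^{2/k}$, so that their average spacing is of order $N^{1-2/k}$. Individual gaps are harder to control. The greedy algorithm bounds them by $O(N^{\phi_k})$, where $\phi_k=(1-1/k)^2$, and one may ask how much is gained by tolerating a few exceptions. Daniel \cite{Dan1997} addressed the corresponding question for three cubes, and Ghidelli \cite{Ghi2019} has carried his method over to four biquadrates. The case of two summands was treated by Br\"udern and Wooley \cite{BW2017}, and our purpose is to give a simple proof of their theorem.

Let $E_k(N,Z)$ count the integers $n\in (N,2N]$ such that no term of the sequence $(s_{k,j})$ belongs to $(n,n+Z]$. The main theorem of \cite{BW2017} asserts that
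\begin{equation}\label{1.1}
E_k(N,Z)\ll N^{1+\tet_k+\eps}Z^{-1}\qquad (Z\ge N^{\tet_k}),
\end{equation}
where $\tet_k=\phi_k-\sig_k/k^2$, with $\sig_k=2^{2-k}$ for $3\le k\le 7$ and $\sig_k=(2k^2-10k+12)^{-1}$ for $k\ge 8$. In order to state what our argument gives, put
\begin{equation}\label{1.2}
\tau_k=\begin{cases}1/2,&\text{when $k=3$,}\\ 1/3,&\text{when $k\ge 4$,}\end{cases}
\qquad \text{and}\qquad \eta_k=\phi_k-\frac{\tau_k}{k^2}.
\end{equation}

\begin{theorem}\label{theorem1.1}
Let $k\ge 3$. Then, for all $N\ge 1$ and $Z\ge 1$, one has
$$E_k(N,Z)\ll N^{1+\eta_k+\eps}Z^{-1}.$$
\end{theorem}

Here $\eta_3=\tet_3=7/18$. When $k\ge 4$ one has $\sig_k\le 1/4<\tau_k$, and so $\eta_k<\tet_k$. Thus Theorem \ref{theorem1.1} contains (\ref{1.1}) in every case. The exponent $\eta_k$ covers at least one third of the distance from $\phi_k$ to the limit $1-2/k$, whereas the proportion $\sig_k$ covered by $\tet_k$ tends to zero as $k$ grows. The estimate for gaps in \cite[Theorem 1.2]{BW2017} follows with the same improvement.

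\begin{theorem}\label{theorem1.2}
For each $k\ge 3$, the gaps satisfy
$$\sum_{s_{k,j}\le N}(s_{k,j+1}-s_{k,j})^2\ll N^{1+\eta_k+\eps}.$$
\end{theorem}

We retain the framework of \cite{BW2017} and \cite{Dan1997}. One counts the sums $x^k+y^k$ in $(n,n+Z]$, with $y$ in a diminished range, and bounds the variance of this count. As in Davenport's method \cite{Dav1939}, the restriction on $y$ forces the two copies of $x$ in the variance to lie close together. In \cite{BW2017} the main term is extracted from major arcs, and this closeness must then be exploited within an integral over minor arcs, where orthogonality is not available. That task calls for a second dissection, for extensive pruning, and for a cancellation between two central integrals.

We remove the main term before any exponential sum appears. From a unit mass at $y^k$ we subtract the same mass spread evenly over the gap that follows it. The use of such a balanced function is familiar from proofs of Roth's theorem on progressions. Ours lives in the diminished range, so the two copies of $x$ remain close, and it has bounded partial sums, so Gallagher's argument \cite[Lemma 1]{Gal1970} controls its generating function on every interval about the origin. It then suffices to bound one differenced exponential sum in terms of the size of its argument alone. For $k\ge 4$ this is done by van der Corput's second derivative test, which replaces the estimates derived in \cite{BW2017} from repeated differencing and Vinogradov's mean value theorem. For $k=3$ we use the classical differencing argument, as in Vaughan \cite{Vau1985}. Apart from the second derivative test and the bound for the divisor function, everything that we need is proved below.

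Throughout, $\eps$ is an arbitrarily small positive number, not necessarily the same at each occurrence, and implied constants may depend on $k$ and $\eps$ only. We abbreviate $e^{2\pi i\alp}$ to $e(\alp)$, and $\|\alp\|$ is the distance from $\alp$ to the nearest integer.

\section{Scaffolding} Fix $k\ge 3$ and write $\tau=\tau_k$. Until the end of \S4 we suppose that $N$ is large, and we put
\begin{equation}\label{2.1}
X=N^{1/k},\quad Y=X^{(k-1+\tau)/k}\quad \text{and}\quad H=2^kX^\tau.
\end{equation}
We also suppose that $Z$ is an integer with
\begin{equation}\label{2.2}
X^{k-2}\le Z\le X^{k-3/2}.
\end{equation}
In particular, one has $Z=o(Y^k)$ and $Y^k=o(N)$.

Let $a:\dbZ\to \{0,1\}$ be the indicator function of the $k$-th powers $y^k$ with $1\le y\le Y$. For each such integer $y$, put
$$w(m)=\frac{1}{(y+1)^k-y^k}\qquad \bigl(y^k\le m<(y+1)^k\bigr),$$
and let $w(m)=0$ for all other integers $m$. We shall compare
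$$r(n)=\sum_{X/2<x\le 2X}\sum_{z=1}^Za(n+z-x^k)\quad \text{with}\quad
\rho(n)=\sum_{X/2<x\le 2X}\sum_{z=1}^Zw(n+z-x^k).$$
Notice that $r(n)=0$ whenever $n$ is counted by $E_k(N,Z)$. There is no need to evaluate $\rho(n)$, since a lower bound suffices.

\begin{lemma}\label{lemma2.1}
When $N<n\le 2N$, one has $\rho(n)\gg X^{1-k}YZ$.
\end{lemma}

\begin{proof} The number of natural numbers $x$ with $n-\frac{1}{2}Y^k\le x^k\le n$ is $\gg Y^kX^{1-k}=X^\tau$, and all of them lie in $(X/2,2X]$. For these $x$, and for $1\le z\le Z$, the integer $m=n+z-x^k$ satisfies $1\le m\le Y^k$, whence $w(m)\gg Y^{1-k}$. As $w$ is non-negative, it follows that $\rho(n)\gg (Y^kX^{1-k})ZY^{1-k}$, as claimed.
\end{proof}

The next two sections are devoted to the finite sum
$$\Ups=\sum_{n\in \dbZ}(r(n)-\rho(n))^2.$$

\section{A balancing act} Our balanced function is $b=a-w$. When $L$ is a natural number, write
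$$d_L(m)=\sum_{z=1}^Lb(m+z),\quad G(\alp)=\sum_{m\in \dbZ}b(m)e(\alp m),\quad
u_L(\alp)=\sum_{z=1}^Le(-\alp z),$$
so that
\begin{equation}\label{3.1}
\sum_{m\in \dbZ}d_L(m)e(\alp m)=G(\alp)u_L(\alp).
\end{equation}
The benefit of subtracting $w$ is seen in the following estimate. Its analogue for an ordinary Weyl sum \cite[Lemma 5.1]{BW2017} has an additional term, caused by the peak at the origin.

\begin{lemma}\label{lemma3.1}
When $0<A\le 1/2$, one has
$$\int_{-A}^A|G(\alp)|^2\d\alp \ll AY.$$
\end{lemma}

\begin{proof} On each block $y^k\le m<(y+1)^k$ with $1\le y\le Y$, both $a$ and $w$ have total mass $1$, and that of $a$ is placed at the first point. Hence every partial sum $\sum_{m\le M}b(m)$ lies in $[0,1]$, and consequently $|d_L(m)|\le 1$ for all $L$ and $m$. By (\ref{3.1}) and Parseval's identity, therefore,
$$\int_{-1/2}^{1/2}|G(\alp)u_L(\alp)|^2\d\alp =\sum_md_L(m)^2\le \sum_m|d_L(m)|
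\le L\sum_m|b(m)|\le 2LY.$$
Take $L=\lfloor 1/(2A)\rfloor$. For $0<|\alp|\le A$ we then have $|u_L(\alp)|=|\sin (\pi L\alp)/\sin (\pi\alp)|\ge 2L/\pi$. The integral in the statement is thus $\ll Y/L\ll AY$.
\end{proof}

The diminished range for $y$ allows us to express $\Ups$ in terms of the sum
$$F(\alp)=\sum_{\substack{X/2<x_1,x_2\le 2X\\ |x_1-x_2|\le H}}e\bigl(\alp (x_1^k-x_2^k)\bigr).$$

\begin{lemma}\label{lemma3.2}
One has
$$\Ups=\int_{-1/2}^{1/2}F(\alp)|G(\alp)u_Z(\alp)|^2\d\alp .$$
\end{lemma}

\begin{proof} Since $r(n)-\rho(n)=\sum_{X/2<x\le 2X}d_Z(n-x^k)$, we have
\begin{equation}\label{3.2}
\Ups=\sum_{X/2<x_1,x_2\le 2X}\sum_{n\in \dbZ}d_Z(n-x_1^k)d_Z(n-x_2^k).
\end{equation}
The function $d_Z$ is supported in $[-Z,(Y+1)^k]$, an interval of length at most $2Y^k$. The inner sum in (\ref{3.2}) therefore vanishes unless
$$(X/2)^{k-1}|x_1-x_2|\le |x_1^k-x_2^k|\le 2Y^k,$$
and so, by (\ref{2.1}), we may impose the condition $|x_1-x_2|\le H$. By (\ref{3.1}) and Parseval's identity, the same inner sum equals
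$$\int_{-1/2}^{1/2}e\bigl(\alp (x_1^k-x_2^k)\bigr)|G(\alp)u_Z(\alp)|^2\d\alp ,$$
and the lemma follows on summing over $x_1$ and $x_2$.
\end{proof}

\section{Differences without arcs} The trivial bound for $F(\alp)$ is $O(HX)$. We need to save the whole factor $H$ only when $|\alp|$ is about $1/Z$, and can afford an estimate that deteriorates on either side.

\begin{lemma}\label{lemma4.1}
When $0<|\alp|\le 1/2$, one has
$$|F(\alp)|^2\ll X^{2+\eps}\bigl( Z|\alp|+(Z|\alp|)^{-1}\bigr).$$
\end{lemma}

\begin{proof} As $F$ is even, we may suppose that $\alp>0$. In view of (\ref{2.2}) and the inequality $t+t^{-1}\ge 2$ $(t>0)$, it is enough to show that
\begin{equation}\label{4.1}
|F(\alp)|^2\ll X^{2+\eps}\bigl( 1+X^{k-2}\alp+(X^{k-3/2}\alp)^{-1}\bigr).
\end{equation}
Put $\psi_h(x)=\alp((x+h)^k-x^k)$. Sorting the terms of $F(\alp)$ by $h=|x_1-x_2|$ gives
\begin{equation}\label{4.2}
F(\alp)\ll X+\sum_{1\le h\le H}|S_h|,\quad \text{where}\quad
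S_h=\sum_{X/2<x\le 2X-h}e(\psi_h(x)).
\end{equation}

Consider first the case $k\ge 4$. The second derivative test \cite[Theorem 2.2]{GK1991} states that if a real function $\psi$ has two continuous derivatives on an interval $I$ of length $|I|\ge 1$, and $0<\lambda\le |\psi''|\le C\lambda$ on $I$, then
$$\sum_{x\in I}e(\psi(x))\ll C|I|\lambda^{1/2}+\lambda^{-1/2}.$$
By the mean value theorem, one has $\psi_h''(x)\asymp \alp hX^{k-3}$ on $[X/2,2X-h]$. Applying the test to each $S_h$ and summing over $h$, we obtain
$$F(\alp)\ll X+XH^{3/2}(\alp X^{k-3})^{1/2}+H^{1/2}(\alp X^{k-3})^{-1/2}.$$
Since $H\ll X^{1/3}$, it follows that
$$|F(\alp)|^2\ll X^2\bigl( 1+X^{k-2}\alp+(X^{k-4/3}\alp)^{-1}\bigr),$$
and this implies (\ref{4.1}).

When $k=3$, the difference $\psi_h(x+j)-\psi_h(x)$ is linear in $x$, with slope $6hj\alp$. Expanding the square and summing geometric progressions, we find that
$$|S_h|^2\ll X+\sum_{1\le j\le 2X}\min \{X,\|6hj\alp\|^{-1}\}.$$
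Now $H^2\ll X$, and each natural number $l\le 12HX$ has $O(X^\eps)$ representations in the form $6hj$. Cauchy's inequality therefore leads from (\ref{4.2}) to
$$|F(\alp)|^2\ll X^2+H\sum_{1\le h\le H}|S_h|^2\ll
X^2+HX^\eps \sum_{1\le l\le 12HX}\min \{X,\|l\alp\|^{-1}\}.$$
Group the values of $l$ according to the integer nearest to $l\alp$. There are $O(HX\alp+1)$ groups. Within a group the points $l\alp$ are spaced $\alp$ apart, so its contribution to the last sum is
$$\ll X+\sum_{1\le i\le 12HX}(i\alp)^{-1}\ll X+\alp^{-1}\log X.$$
Hence
$$|F(\alp)|^2\ll X^2+HX^\eps (HX\alp+1)(X+\alp^{-1})\ll
X^\eps \bigl(X^2+X^3\alp+X^{1/2}\alp^{-1}\bigr),$$
which is (\ref{4.1}) with $k=3$.
\end{proof}

A dyadic summation now bounds the variance.

\begin{lemma}\label{lemma4.2}
One has $\Ups\ll X^{1+\eps}YZ$.
\end{lemma}

\begin{proof} Divide the integral in Lemma \ref{lemma3.2} into the ranges $A/2<|\alp|\le A$, where $A=2^{-j}$ and $j\ge 1$, and write $t=ZA$. On such a range, Lemma \ref{lemma4.1} and the bound $|u_Z(\alp)|\le \min\{Z,|\alp|^{-1}\}$ give
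$$F(\alp)\ll X^{1+\eps}\frac{1+t}{t^{1/2}}\quad \text{and}\quad u_Z(\alp)\ll \frac{Z}{1+t}.$$
By Lemma \ref{lemma3.1}, the contribution of this range to $\Ups$ is
$$\ll X^{1+\eps}\frac{Z^2AY}{t^{1/2}(1+t)}=X^{1+\eps}YZ\,\frac{t^{1/2}}{1+t}.$$
The final factor is at most $\min\{t^{1/2},t^{-1/2}\}$, and so its sum over the values $t=2^{-j}Z$ is $O(1)$.
\end{proof}

\section{Derivation of the theorems}

\begin{proof}[The proof of Theorem {\rm \ref{theorem1.1}}] Since $E_k(N,Z)=E_k(N,\lfloor Z\rfloor)$, we may take $Z$ to be an integer. We begin with the greedy algorithm. Given a natural number $n$, let $x=\lfloor n^{1/k}\rfloor$ and $y=\lfloor (n-x^k)^{1/k}\rfloor+1$. Then $y^k\ll n^{1-1/k}$, and
$$0<x^k+y^k-n\le y^k-(y-1)^k\ll n^{\phi_k}.$$
It follows that
\begin{equation}\label{5.1}
E_k(N,Z)=0\quad \text{unless}\quad Z\ll N^{\phi_k}=X^{k-2+1/k}.
\end{equation}
This settles the theorem for bounded $N$. Because $1/k<1/2$, it also settles it when $N$ is large and $Z>X^{k-3/2}$. When $Z<X^{k-2}$, on the other hand, one has $Z<N^{\eta_k}$, and the trivial bound $E_k(N,Z)\ll N$ is enough.

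We may therefore suppose that $N$ is large and that (\ref{2.2}) holds. Each integer $n$ counted by $E_k(N,Z)$ has $r(n)=0$, and so contributes $\rho(n)^2$ to $\Ups$. By Lemmata \ref{lemma2.1} and \ref{lemma4.2},
$$E_k(N,Z)(X^{1-k}YZ)^2\ll \Ups\ll X^{1+\eps}YZ.$$
But (\ref{1.2}) and (\ref{2.1}) show that $X^{k-1}Y^{-1}=N^{\eta_k}$, and hence
\[
E_k(N,Z)\ll X^{2k-1+\eps}(YZ)^{-1}\ll N^{1+\eta_k+\eps}Z^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem {\rm \ref{theorem1.2}}] Let $\del(n)$ be the least natural number for which $n+\del(n)$ is a term of the sequence $(s_{k,j})$. Then $E_k(N,Z)$ counts the integers $n\in (N,2N]$ with $\del(n)>Z$. Thus, by Theorem \ref{theorem1.1} and (\ref{5.1}),
$$\sum_{N<n\le 2N}(\del(n)-1)=\sum_{Z=1}^\infty E_k(N,Z)\ll N^{1+\eta_k+\eps}\log (2N),$$
and a dyadic summation yields $\sum_{1\le n\le N}\del(n)\ll N^{1+\eta_k+\eps}$. As $n$ runs over $[s_{k,j},s_{k,j+1})$, the function $\del(n)$ takes each of the values $1,2,\ldots ,s_{k,j+1}-s_{k,j}$ once. Moreover $s_{k,j+1}\le 2^ks_{k,j}$, the latter number being itself a sum of two positive $k$-th powers. We conclude that
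\[
\sum_{s_{k,j}\le N}(s_{k,j+1}-s_{k,j})^2\le 2\sum_{1\le n\le 2^kN}\del(n)\ll N^{1+\eta_k+\eps}.\qedhere
\]
\end{proof}

\end{document}
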